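\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lin}{{}_{in}\Lambda_a}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{Example}[Lemma]{Example}

\begin{document}
\title{A short proof of Sercombe's theorem on reductive $k$-subgroups of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $G$ be a connected reductive group over an arbitrary field $k$, and let $H$ be a connected reductive $k$-subgroup of the same rank. Sercombe attached to $H \subset G$ a combinatorial object, its embedding of indices. His main theorem says that this object obeys four axioms, detects whether $H$ is maximal connected, and determines $H$ up to index-conjugacy. We derive the theorem from three short lemmas and the basic structure theory of reductive groups. In particular, a sum of roots takes the place of the Borel--Tits theorem on unipotent subgroups. We also show by example that two of the definitions must be understood as they are used in the original proof, and not as they are first printed.
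\end{abstract}

\section*{Introduction}

Subgroups of maximal rank have been studied through their root systems since the work of Borel and de Siebenthal \cite{BD}. When the ground field is not algebraically closed, the Galois action has to be recorded along with the roots. For a single reductive group this is done by the index of Satake \cite{Sa} and Tits \cite{T}. For subgroups of maximal rank it was done over particular fields, for instance by Liebeck, Saxl and Seitz \cite{LSS} for the finite exceptional groups.

Sercombe \cite{S} treated all fields at once by placing the index of the subgroup inside that of the ambient group. Theorem 1 of \cite{S} turns questions of maximality and conjugacy into combinatorics. It underlies the classifications for exceptional groups in \cite{S} and for classical groups by Ganeshalingam, Sercombe and Voggesberger \cite{GSV}. The latter paper quotes the theorem, and we know of no proof besides the original one. Our purpose is to give a simpler proof. We do not revisit the classifications.

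We first fix notation. Let $k$ be a field of characteristic $p \geq 0$, with separable and algebraic closures $K \subseteq \overline{k}$, and put $\Gamma=\Gal(K/k)$. As in \cite{S}, groups and subgroups are smooth and affine. Fix a connected reductive $k$-group $G$, a maximal $k$-split torus $S$ of $G$ and a maximal $k$-torus $T \supseteq S$. Put $W=N_G(T)/T$. For a system of simple roots $D$, we write $\langle D \rangle$ for its root system and $W_D$ for its Weyl group.

Let $Z$ be any maximal $k$-torus of $G$. We write $Z_s$ for its largest $k$-split subtorus, $X(Z)$ for its character group over $K$, and $\iota_Z$ for the natural action of $\Gamma$ on $X(Z)_\R$. If $x \in G(K)$ and $xZx^{-1}=Z'$, then $\theta_x(\chi)(t):=\chi(x^{-1}tx)$ defines an isomorphism $\theta_x:X(Z)_\R \to X(Z')_\R$. We give $X(T)_\R$ an inner product that is invariant under $W$ and $\Gamma$, and carry it to every $X(Z)_\R$ by these maps. A \textit{$\Gamma$-order} on $X(Z)$ is a translation-invariant total order for which $\Gamma$ permutes the positive characters that are non-trivial on $Z_s$.

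By a \textit{marked subgroup} $(R,Z)$ we mean a maximal $k$-torus $Z$ of $G$, equipped with a $\Gamma$-order, together with a connected reductive $k$-subgroup $R \supseteq Z$ of $G$. The order determines a base $D$ of the root system of $R$. Let $D_0$ consist of the roots in $D$ that are trivial on $Z_s$. For $\sigma \in \Gamma$, exactly one element of the coset $W_D\,\iota_Z(\sigma)$ stabilises $D$. We call it $\hat\iota_{R,Z}(\sigma)$, and this defines the \textit{Tits action} of $\Gamma$. When $Z_s$ is a maximal $k$-split torus of $R$ we shorten $\hat\iota_{R,Z}$ to $\hat\iota_R$, and the \textit{index} of $R$ is
\[ \I(R)=\big(X(Z)_\R,\,D,\,D_0,\,\hat\iota_R(\Gamma)\big). \]

More generally, consider a quadruple $(E,\Delta,\Delta_0,\Pi)$, where $\Delta$ is a system of simple roots in a Euclidean space $E$ and $\Pi$ is a group of isometries preserving $\Delta$ and its subset $\Delta_0$. Put
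\[ E_s=\{v \in E \mid v \perp \Delta_0 \text{ and $v$ is fixed by } \Pi\}, \qquad E_a=E_s^\perp . \]
The quadruple is an \textit{abstract index} if $\Delta \setminus \Delta_0$ projects onto a base of a (possibly non-reduced) root system in $E_s$, the opposition involution of $\Delta$ commutes with $\Pi$ and preserves $\Delta_0$, and both properties survive the removal of $\Pi$-orbits from $\Delta \setminus \Delta_0$.

Now let $H$ be a connected reductive $k$-subgroup of $G$ of maximal rank, with a maximal $k$-split torus $S_H$ and a maximal $k$-torus $T_H \supseteq S_H$. Choose $g_1 \in G(k)$ with $g_1S_Hg_1^{-1} \subseteq S$. Then choose $g_2 \in G(K)$, centralising $g_1S_Hg_1^{-1}$, so that $g:=g_2g_1$ conjugates $T_H$ to $T$. Put $\theta=\theta_g$, and choose $\Gamma$-orders on $X(T_H)$ and $X(T)$ that correspond under $\theta$. (These choices are possible, see \S\ref{facts}.) The marked subgroups $(G,T)$ and $(H,T_H)$ give indices
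\[ \I(G)=\big(X(T)_\R,\Lambda,\Lambda_0,\hat\iota_G(\Gamma)\big), \qquad \I(H)=\big(X(T_H)_\R,\Delta,\Delta_0,\hat\iota_H(\Gamma)\big), \]
and $\big(\I(G),\I(H),\theta\big)$ is an \textit{embedding of indices} of $H \subset G$. Its combinatorial model is the following.

\begin{defn}[Sercombe]\label{def}
Take abstract indices $\mathcal{G}=(F,\Lambda,\Lambda_0,\Xi)$ and $\mathcal{H}=(E,\Delta,\Delta_0,\Pi)$, and identify $E$ with $F$ by a bijective isometry $\theta$. Put $\Phi=\langle\Lambda\rangle$, $\Psi=\langle\Delta\rangle$, $\Psi_0=\langle\Delta_0\rangle$, $\Phi_a=\Phi\cap E_a$ and $\Lambda_a=\Lambda\cap E_a$. Let $\Lin$ be the union of those irreducible components of $\Lambda_a$ that lie in $\Psi_0$. Then $(\mathcal{G},\mathcal{H},\theta)$ is a \textit{$p$-embedding of abstract indices} if the following hold.

$(A.1)$ $\Pi$ preserves $\Phi$, the subsystem $\Psi$ of $\Phi$ is $p$-closed (see \S\ref{facts}), $\Delta \subset \Phi^+$, $\Lambda_a$ is a base of $\Phi_a$, and $\Lin \subseteq \Delta_0$.

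$(A.2)$ For each $\tau \in \Pi$ the coset $W_{\Lambda_a}\tau$ contains exactly one element of $\Xi$, and every element of $\Xi$ arises in this way.

$(A.3)$ $\Xi$ preserves $\Lambda_a$, and $\Lambda_0 \subseteq \Lambda_a$.

$(A.4)$ $\Lin \subseteq \Lambda_0$.
\end{defn}

Write $V$ for the orthogonal complement of $\Psi$ in the span of $\Phi$. The embedding is \textit{maximal} if $V^\Pi=0$ and $\Psi$ is maximal among the proper $p$-closed $\Pi$-stable subsystems of $\Phi$. The group $H$ is \textit{maximal connected} if it is maximal among the proper connected $k$-subgroups of $G$.

Let $H'$ be a second connected reductive $k$-subgroup of maximal rank, and mark its data with primes. We call $H$ and $H'$ \textit{index-conjugate} if there is an $x \in G(K)$ such that
\begin{equation}\label{ic}
\begin{gathered}
xHx^{-1}=H', \qquad x^{-1}\sigma(x) \in H(K) \ \text{ for all } \sigma \in \Gamma, \\
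xS_Hx^{-1} \text{ is a maximal $k$-split torus of } H'.
\end{gathered}
\end{equation}
The choice of $S_H$ is immaterial, because $x$ may be multiplied on the right by elements of $H(k)$. We call $\big(\I(H),\theta\big)$ and $\big(\I(H'),\theta'\big)$ \textit{conjugate in $\I(G)$} if there is a $w \in W$ such that $\phi:=\theta'^{-1}w\theta$ satisfies
\begin{equation}\label{conj}
\phi(\Delta)=\Delta', \qquad \phi(\Delta_0)=\Delta_0', \qquad \phi\,\hat\iota_H(\sigma)\,\phi^{-1}=\hat\iota_{H'}(\sigma) \ \text{ for all } \sigma \in \Gamma.
\end{equation}

\begin{thm}[Sercombe]\label{main}
Let $G$ be a connected reductive group over a field $k$ of characteristic $p \geq 0$. Let $H$ and $H'$ be connected reductive $k$-subgroups of maximal rank, with embeddings of indices $\big(\I(G),\I(H),\theta\big)$ and $\big(\I(G),\I(H'),\theta'\big)$.

$(i)$ The embedding of indices of $H \subset G$ is a $p$-embedding of abstract indices.

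$(ii)$ It is maximal exactly when $H$ is maximal connected in $G$.

$(iii)$ The pairs $\big(\I(H),\theta\big)$ and $\big(\I(H'),\theta'\big)$ are conjugate in $\I(G)$ exactly when $H$ and $H'$ are index-conjugate.
\end{thm}

Conditions (\ref{ic}) and (\ref{conj}) are the ones with which part $(iii)$ is proved in \S3.3 of \cite{S}. The definitions printed earlier in \cite{S} differ from them in two ways. They ask only that $\phi$ match the groups $\hat\iota_H(\Gamma)$ and $\hat\iota_{H'}(\Gamma)$, rather than the actions, and they ask that a single $x$ satisfy (\ref{ic}) for every choice of $S_H$. With those readings index-conjugacy still implies conjugacy, as a special case of Theorem \ref{main}$(iii)$. However, either reading makes the converse false, as we show in Section \ref{examples}. Parts $(i)$ and $(ii)$ are not affected.

We now compare the two proofs. The one in \cite{S} follows a preliminary section of more than twenty numbered statements, and needs seven further lemmas. Ours has three lemmas in all.

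For $(i)$, we compute the Tits action of $G$ on the torus $T_H$. The Tits actions of $G$ and $H$ are then corrections of one and the same Galois action, and $(A.1)$--$(A.3)$ can be read off. Axiom $(A.4)$ comes from adding up the Galois conjugates of a coroot.

For $(ii)$, the argument in \cite{S} uses the Borel--Tits theorem \cite{BT} to show that a non-reductive maximal overgroup of $H$ is parabolic. It then builds a Levi $k$-subgroup containing $H$, and converts the centre of that subgroup into a vector of $V^\Pi$ through a theory of standard subtori. We need none of these steps: the sum of the roots of any non-reductive connected $k$-overgroup is already a non-zero vector of $V^\Pi$.

For $(iii)$, the lemma that compares Tits actions in $(i)$ also says that the Galois conditions in (\ref{ic}) and (\ref{conj}) are equivalent. What remains is that $\Delta_0$ is the type of a minimal parabolic $k$-subgroup.

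The tools themselves are old. Lemma \ref{one} goes back to Satake \cite{Sa} and Borel and Tits \cite{BT0}. Taking the index of $G$ on a torus that is not maximally split is Tits' partial index (Remark 2.7.2(d) of \cite{T}), which is mentioned in \S3 of \cite{S}. The first line of (\ref{ic}) is stable conjugacy (see for instance \S2.3.4 of \cite{Wa}), and Lemma \ref{two} is the usual cocycle computation for maximal tori (compare Proposition 6.1 of \cite{AL}), which also occurs in \cite{S}. The sum of the roots of a subgroup is its modular character, familiar for parabolic subgroups as $2\rho_P$. We follow \cite{S} in the treatment of reductive overgroups and the passage from a fixed vector to a parabolic subgroup in $(ii)$, and in lifting $w$ to $G(K)$ in $(iii)$. No result of \cite{S} is assumed.

\section{Preliminaries}

In \S\ref{facts} we list the results that we quote. In \S\ref{marked} we prove two lemmas on marked subgroups.

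\subsection{Standard facts}\label{facts}

Every torus splits over $K$. So root groups $U_\alpha$, parabolic subgroups containing a maximal $k$-torus, and representatives of Weyl group elements are all available over $K$, and we use the theory of split reductive groups freely.

A \textit{subsystem} of a root system is a subset $\Sigma$, possibly empty, that is stable under its own reflections. It is \textit{$p$-closed} if it contains the root $m\alpha+n\beta$ whenever $\alpha,\beta \in \Sigma$, $m,n>0$, and the constant $c_{\alpha\beta}^{mn}$ of Chevalley's commutator formula is non-zero in $k$.

\textbf{(F1)} (AG.14.4 and \S8 of \cite{B}.) A $K$-subgroup of $G$ is defined over $k$ if and only if its group of $K$-points is $\Gamma$-stable. For a $k$-torus $Z$ the group $\iota_Z(\Gamma)$ is finite, and the $\Gamma$-fixed cocharacters of $Z$ are the cocharacters of $Z_s$. Subtori of $k$-split tori are $k$-split, and homomorphisms between $k$-split tori are defined over $k$.

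\textbf{(F2)} (Proposition 20.6 and Theorem 20.9 of \cite{B}.) In a connected reductive $k$-group $R$, the maximal $k$-split tori are conjugate under $R(k)$, and so are the minimal parabolic $k$-subgroups. A parabolic $k$-subgroup is minimal if the centraliser of some maximal $k$-split torus of $R$ is a Levi subgroup of it.

\textbf{(F3)} (\S13.1 of \cite{MT}, in particular Theorem 13.6 and Corollary 13.7.) Let $Z$ be a maximal torus of $G$. Over $\overline{k}$, taking root systems is a bijection from the connected reductive subgroups of $G$ containing $Z$ to the $p$-closed subsystems. Its inverse is $\Sigma \mapsto \langle Z,U_\alpha \mid \alpha \in \Sigma\rangle$.

\textbf{(F4)} (\cite{Sa}, \S21 of \cite{B} and \S3.2 of \cite{T}.) The index of a connected reductive $k$-group is an abstract index.

If $Z$ is a maximal $k$-torus, then $\sigma(U_\alpha)=U_{\iota_Z(\sigma)\alpha}$. So by (F1) the group $\langle Z,U_\alpha \mid \alpha \in \Sigma\rangle$ is defined over $k$ whenever the set of roots $\Sigma$ is $\Gamma$-stable.

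We can now justify the choices made in the introduction. The element $g_1$ exists by (F2), and $g_2$ exists by (F2) applied over $K$ to $C_G(g_1S_Hg_1^{-1})$. Take a basis of the cocharacter lattice of $gS_Hg^{-1}$, and extend it first to one for $S$ and then to one for $T$. Order $X(T)$ lexicographically by the pairings with this basis. Galois conjugation does not change the restriction of a character to a $k$-split torus. Hence this order and its pull-back to $X(T_H)$ are both $\Gamma$-orders.

\subsection{Marked subgroups}\label{marked}

Let $Z$ and $Z'=xZx^{-1}$ be maximal $k$-tori of $G$, where $x \in G(K)$. For $\sigma \in \Gamma$, the element $x^{-1}\sigma(x)$ normalises $Z$. The definition of $\theta_x$ gives $\theta_{xy}=\theta_x\theta_y$ and $\iota_{Z'}(\sigma)\theta_x=\theta_{\sigma(x)}\iota_Z(\sigma)$, so that
\begin{equation}\label{cocycle}
\theta_x^{-1}\,\iota_{Z'}(\sigma)\,\theta_x=\theta_{x^{-1}\sigma(x)}\,\iota_Z(\sigma).
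\end{equation}
In particular, the inner product on each $X(Z)_\R$ is invariant under $\Gamma$ as well as under the Weyl group. We use it to regard cocharacters of $Z$ as vectors of $X(Z)_\R$, so that $\alpha^\vee=2\alpha/(\alpha,\alpha)$ for every root $\alpha$. By (F1), the fixed space of $\iota_Z(\Gamma)$ is spanned by the cocharacters of $Z_s$. The operator
\[ \nu_Z:=\sum_{\gamma \in \iota_Z(\Gamma)}\gamma \]
is a positive multiple of the orthogonal projection onto this space. Therefore, for $\chi \in X(Z)$,
\begin{equation}\label{norm}
\chi \text{ is trivial on } Z_s \iff \nu_Z\chi=0 \iff (\chi,\nu_Z\chi)=0.
\end{equation}

In the next two lemmas $Z_s$ need not be a maximal $k$-split torus of $R$.

\begin{Lemma}\label{one}
Let $(R,Z)$ be a marked subgroup with root system $\Sigma$ and base $D$. Let $\Sigma_0$ consist of the roots in $\Sigma$ that are trivial on $Z_s$.

$(i)$ $D_0$ is a base of $\Sigma_0$. The standard parabolic subgroup of $R$ of type $D_0$ is defined over $k$, and $C_R(Z_s)$ is a Levi subgroup of it.

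$(ii)$ For $\sigma \in \Gamma$, the map $\hat\iota_{R,Z}(\sigma)$ lies in $W_{D_0}\,\iota_Z(\sigma)$ and preserves $D_0$.

$(iii)$ The cocharacters of $Z_s$ span the space of vectors that are orthogonal to $D_0$ and fixed by $\hat\iota_{R,Z}(\Gamma)$.
\end{Lemma}

\begin{proof}
$(i)$ We have $\nu_Z\alpha=0$ for $\alpha \in D_0$. For $\alpha \in D \setminus D_0$ we have $\nu_Z\alpha>0$, since the order is a $\Gamma$-order. So a positive root is killed by $\nu_Z$ if and only if it is a sum of elements of $D_0$. By (\ref{norm}), $D_0$ is a base of $\Sigma_0$, which is the root system of $C_R(Z_s)$. The roots of the parabolic subgroup are those in $\Sigma_0$ and those in $\Sigma^+ \setminus \Sigma_0$, and both sets are $\Gamma$-stable.

$(ii)$ Choose $w \in W_{D_0}$ such that $w\iota_Z(\sigma)$ preserves the base $D_0$ of $\Sigma_0$. Both $w$ and $\iota_Z(\sigma)$ preserve $\Sigma^+\setminus\Sigma_0$. So $w\iota_Z(\sigma)$ preserves $\Sigma^+$, and therefore equals $\hat\iota_{R,Z}(\sigma)$.

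$(iii)$ The fixed space of $\iota_Z(\Gamma)$ lies in $D_0^\perp=\Sigma_0^\perp$. By $(ii)$, the actions $\iota_Z$ and $\hat\iota_{R,Z}$ agree on this $\Gamma$-stable subspace.
\end{proof}

\begin{Lemma}\label{two}
Let $(R,Z)$ and $(R',Z')$ be marked subgroups with bases $D$ and $D'$. Suppose that $x \in G(K)$ satisfies $xZx^{-1}=Z'$ and $\theta_x(D)=D'$. Then $xRx^{-1}=R'$, and for each $\sigma \in \Gamma$
\[ \theta_x^{-1}\,\hat\iota_{R',Z'}(\sigma)\,\theta_x=\hat\iota_{R,Z}(\sigma) \iff x^{-1}\sigma(x) \in R(K). \]
\end{Lemma}

\begin{proof}
The group $R$ is generated by $Z$ and the $U_{\pm\alpha}$ with $\alpha \in D$, which gives the first claim. Put $n=x^{-1}\sigma(x)$. By (\ref{cocycle}), the two maps being compared are the unique elements stabilising $D$ in the cosets $W_D\,\theta_n\iota_Z(\sigma)$ and $W_D\,\iota_Z(\sigma)$ respectively. So they agree if and only if $\theta_n \in W_D=N_R(Z)/Z$. As $C_G(Z)=Z \subseteq R$, this means that $n \in R(K)$.
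\end{proof}

\section{Proof of Theorem \ref{main}}

The three parts are treated in turn. In \S\ref{parti} and \S\ref{partii} we identify $X(T_H)_\R$ with $X(T)_\R$ by $\theta$ and use the notation of Definition \ref{def}, with $\Pi=\hat\iota_H(\Gamma)$ and $\Xi=\hat\iota_G(\Gamma)$. Note that $(G,T_H)$ is a marked subgroup too, with root system $\Phi$ and base $\Lambda$.

\subsection{Proof of Theorem \ref{main}$(i)$}\label{parti}

\begin{proof}
By (F4), only the four axioms need to be checked. After conjugating $H$ and its data by $g_1 \in G(k)$, we have $S_H \subseteq S$ and $g \in L(K)$, where $L:=C_G(S_H)$.

By Lemma \ref{one}$(iii)$ for $(H,T_H)$, the space $E_s$ is spanned by the cocharacters of $S_H$. So $\Phi_a$ and $\Lambda_a$ consist of the elements of $\Phi$ and $\Lambda$ that are trivial on $S_H$. Since $g$ centralises $S_H$, this holds whether we view them as characters of $T_H$ or of $T$. Thus $\Phi_a$ is the root system of $L$, and $\Phi_a$ and $\Lambda_a$ are the sets $\Sigma_0$ and $D_0$ of Lemma \ref{one} for $(G,T_H)$. Moreover $\hat\iota_G=\hat\iota_{G,T_H}$, by Lemma \ref{two} with $R=R'=G$ and $x=g$.

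$(A.1)$ The set $\Phi$ is preserved by $W_\Delta$ and $\iota_{T_H}(\Gamma)$, hence by $\Pi$. The subsystem $\Psi$ is $p$-closed by (F3), and $\Delta \subset \Phi^+$ because the two orders correspond. Lemma \ref{one}$(i)$ for $(G,T_H)$ says that $\Lambda_a$ is a base of $\Phi_a$. An element of $\Lin$ is a positive root of $\Psi_0$, so it is a sum of elements of $\Delta_0 \subset \Phi^+$. It is simple in $\Phi$, so the sum has only one term.

$(A.2)$ Apply Lemma \ref{one}$(ii)$ to $(G,T_H)$ and to $(H,T_H)$. As $\Delta_0 \subseteq \Phi_a$, we obtain
\[ W_{\Lambda_a}\,\hat\iota_G(\sigma)=W_{\Lambda_a}\,\iota_{T_H}(\sigma)=W_{\Lambda_a}\,\hat\iota_H(\sigma) \qquad \text{for all } \sigma \in \Gamma. \]
This gives everything except uniqueness, which holds because at most one element of a coset of $W$ stabilises $\Lambda$.

$(A.3)$ Lemma \ref{one}$(ii)$ for $(G,T_H)$ says that $\Xi$ preserves $\Lambda_a$. The inclusion $\Lambda_0 \subseteq \Lambda_a$ follows from $S_H \subseteq S$.

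$(A.4)$ Let $\alpha \in \Lin$. The irreducible component of $\Phi_a$ containing $\alpha$ lies in $\Psi$. So its $T_H$-root groups generate a normal $K$-subgroup of $L$ that is contained in $H$. This subgroup is normalised by $g$, so it also contains the $T$-root groups of $\pm\alpha$.

From now on view $\alpha$ as a character of $T$. By the last paragraph, the coroot $\alpha^\vee:\mathbb{G}_m \to T$ takes values in $H$. As $H$ is defined over $k$, the same is true of the Galois conjugates of $\alpha^\vee$, and hence of $\lambda:=\nu_T\alpha^\vee$. Being $\Gamma$-fixed, $\lambda$ also takes values in $S$. So $S_H\lambda(\mathbb{G}_m)$ is a $k$-split torus of $H$, and it equals $S_H$ by maximality. Since $\alpha$ is trivial on $S_H$, we get $(\alpha,\nu_T\alpha^\vee)=0$. By (\ref{norm}), $\alpha$ is trivial on $S$. That is, $\alpha \in \Lambda_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}$(ii)$}\label{partii}

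Here all roots are taken with respect to $T_H$, and $\Gamma$ acts by $\iota_{T_H}$. The definition of the Tits action gives
\begin{equation}\label{same}
W_\Delta\,\Pi=W_\Delta\,\iota_{T_H}(\Gamma).
\end{equation}
Hence $V^\Pi$ consists of the vectors in the span of $\Phi$ that are fixed by both $W_\Delta$ and $\Gamma$.

\begin{Lemma}\label{three}
$V^\Pi=0$ if and only if every connected $k$-subgroup of $G$ containing $H$ is reductive.
\end{Lemma}

\begin{proof}
Let $0 \neq v \in V^\Pi$. Then $\{\alpha \in \Phi \mid (\alpha,v) \geq 0\}$ is the set of roots of a parabolic subgroup containing $T_H$. This set is $\Gamma$-stable and contains $\Psi$. It is not all of $\Phi$, since $v$ is a non-zero vector in the span of $\Phi$. So $H$ lies in a proper parabolic $k$-subgroup, and such a subgroup is connected but not reductive.

For the other direction, let $M \supseteq H$ be a connected $k$-subgroup of $G$ such that the unipotent radical $U$ of $M_{\overline{k}}$ is non-trivial. Let $\delta$ be the sum of the weights of $T_H$ on $\Lie(M)$, a vector in the span of $\Phi$. The weights are permuted by $\Gamma$ because $M$ is defined over $k$, and by $W_\Delta$ because $M$ contains $N_H(T_H)$. So $\delta \in V^\Pi$.

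To see that $\delta \neq 0$ we work over $\overline{k}$. The group $M_{\overline{k}}/U$ is reductive and the image of $T_H$ is a maximal torus of it, so the non-zero weights on its Lie algebra cancel in pairs. Hence $\delta$ is the sum of the weights on $\Lie(U)$. The group $T_HU$ is connected and solvable, so it lies in a Borel subgroup of $G_{\overline{k}}$. Thus $\delta$ is a non-empty sum of roots that are all positive for that Borel subgroup, and so $\delta \neq 0$.
\end{proof}

The argument does not require $U$ to be defined over $k$, so imperfect fields need no separate treatment.

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
The group $H$ is maximal connected if and only if both of the following hold: every connected $k$-subgroup containing $H$ is reductive, and $H$ is maximal among the proper connected reductive $k$-subgroups. By Lemma \ref{three}, the first condition says that $V^\Pi=0$. By (F3) and (F1), the second says that $\Psi$ is maximal among the proper $p$-closed $\Gamma$-stable subsystems of $\Phi$. A subsystem containing $\Psi$ is $W_\Delta$-stable, so by (\ref{same}) it is $\Gamma$-stable if and only if it is $\Pi$-stable.
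\end{proof}

\subsection{Proof of Theorem \ref{main}$(iii)$}\label{partiii}

\begin{proof}
The elements $y \in G(K)$ with $yT_Hy^{-1}=T_{H'}$ are those of the form $g'^{-1}ng$ with $n \in N_G(T)(K)$. So the corresponding maps $\theta_y$ are exactly the maps $\theta'^{-1}w\theta$ with $w \in W$. We must therefore show that $H$ and $H'$ are index-conjugate if and only if one of these maps $\theta_y$ satisfies (\ref{conj}).

Suppose that $\theta_y$ satisfies (\ref{conj}). Lemma \ref{two} gives $yHy^{-1}=H'$ and $y^{-1}\sigma(y) \in H(K)$ for all $\sigma \in \Gamma$. By Lemma \ref{one}$(iii)$, $\theta_y$ carries the span of the cocharacters of $S_H$ onto the span of those of $S_{H'}$. Hence $yS_Hy^{-1}=S_{H'}$, and $y$ satisfies (\ref{ic}).

Now suppose that $x$ satisfies (\ref{ic}). Let $B \supseteq T_H$ be the Borel subgroup of $H$ given by $\Delta$, and let $P \supseteq B$ be the parabolic subgroup of $H$ of type $\Delta_0$. Define $B' \subseteq P'$ in $H'$ likewise. By Lemma \ref{one}$(i)$ and (F2), $P$ and $P'$ are minimal parabolic $k$-subgroups of $H$ and $H'$.

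Conjugation by $x$ restricts to an isomorphism $S_H \to xS_Hx^{-1}$ of $k$-split tori, which is defined over $k$ by (F1). So $x^{-1}\sigma(x)$ lies in $C_H(S_H) \subseteq P$ for every $\sigma \in \Gamma$. It follows that $xPx^{-1}$ is $\Gamma$-stable. It is thus a parabolic $k$-subgroup of $H'$, with Levi subgroup $C_{H'}(xS_Hx^{-1})$. By (F2) it is minimal, and therefore conjugate to $P'$ in $H'$.

Choose $h \in H(K)$ such that $y:=xh$ conjugates the pair $(T_H,B)$ to $(T_{H'},B')$. The parabolic subgroups $yPy^{-1}$ and $P'$ are conjugate in $H'$ and both contain $B'$, so they are equal. Hence $\theta_y(\Delta)=\Delta'$ and $\theta_y(\Delta_0)=\Delta_0'$. Finally $y^{-1}\sigma(y)=h^{-1}x^{-1}\sigma(x)\sigma(h) \in H(K)$, so Lemma \ref{two} gives the last condition in (\ref{conj}).
\end{proof}

All three parts of Theorem \ref{main} are now established.

\section{Two examples}\label{examples}

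This section is not needed for the proof. It shows that Theorem \ref{main}$(iii)$ fails under either of the two other readings described in the introduction. In both examples $k=\Q$.

\begin{Example}
\textit{In (\ref{conj}) it is not enough to match the images of the Tits actions.} Let $G=\SL_2$, and let $H$ and $H'$ be the norm one tori of $\Q(\sqrt{-1})$ and $\Q(\sqrt{2})$. Both indices are carried onto the quadruple $\big(X(T)_\R,\varnothing,\varnothing,\{\pm1\}\big)$. Suppose that $x$ satisfies (\ref{ic}). As $H$ is commutative, every $x^{-1}\sigma(x)$ centralises $H$. So conjugation by $x$ is a $k$-isomorphism $H \to H'$. This is impossible, since the two tori have different splitting fields.
\end{Example}

The distinction disappears when the image of the action determines the action, for instance when $\Pi$ is trivial or $k=\R$.

\begin{Example}
\textit{In (\ref{ic}) the element $x$ must be allowed to depend on $S_H$.} Let $A$ be a quaternion division algebra over $\Q$ with norm form $n_A=\langle 1\rangle \perp f_A$, and put $q_A=\langle 1,-1\rangle \perp f_A$. Whatever $A$ is, $q_A \perp (-n_A)$ is the sum of four hyperbolic planes and $\langle -1\rangle$. So
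\[ H_A:=\SO(q_A) \times \SO(n_A) \]
embeds as a subgroup of maximal rank in the split group $G=\SO_9$. It is semisimple of type $B_2A_1A_1$, its Tits action is trivial, and $\Delta \setminus \Delta_0$ consists of the long simple root of $B_2$. By Witt's theorem any two of these subgroups are conjugate under $G(K)$. A conjugating element that matches the chosen tori and Borel subgroups yields (\ref{conj}). So all the $H_A$ have conjugate embeddings of indices.

Suppose that one element $x \in G(K)$ conjugates $H_A$ to $H_{A'}$ and sends every maximal $k$-split torus of $H_A$ to a $k$-split torus. As in \S\ref{partiii}, each $x^{-1}\sigma(x)$ centralises all of these tori. They generate a non-trivial connected subgroup of the simple group $\SO(q_A)$. This subgroup is normalised by the Zariski dense set $\SO(q_A)(k)$, so it is the whole of $\SO(q_A)$. Conjugation by $x$ is therefore a $k$-isomorphism $\SO(q_A) \to \SO(q_{A'})$. The anisotropic kernels of these groups are $\SO(f_A) \cong \PGL_1(A)$ and $\PGL_1(A')$, so $A \cong A'$. Thus no such $x$ exists when $A \not\cong A'$.
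\end{Example}

\end{document}
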